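\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Fluctuations of Jack--Plancherel diagrams]{Fluctuations of Jack--Plancherel diagrams: pointwise CLT and the exact rate in the limit shape theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every value of the Jack parameter, we prove central limit theorems (CLTs) for the profile of a Jack--Plancherel Young diagram at a single point and for its individual rows. We also show that the uniform distance from the rescaled diagram to the Logan--Shepp--Vershik--Kerov curve is $(1+o(1))\ln n/(\pi\sqrt n)$ in probability.
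\end{abstract}

\maketitle

\section{Introduction}

The Jack--Plancherel measure with parameter $\alpha>0$ gives a partition $\lambda$ of $n$ the probability
\begin{equation}\label{jack}
\frac{\alpha^n\,n!}{\prod_{\square\in\lambda}\big(\alpha a(\square)+l(\square)+1\big)\big(\alpha a(\square)+l(\square)+\alpha\big)},
\end{equation}
where $a(\square)$ and $l(\square)$ are the arm and the leg of a box. For $\alpha=1$ this is the Plancherel measure of the symmetric group, which governs the increasing subsequences of a random permutation. For general $\alpha$ it is a discrete counterpart of the Gaussian $\beta$-ensemble with $\beta=2/\alpha$, the rows $\lambda_1\ge\lambda_2\ge\cdots$ taking the place of the eigenvalues.

The whole diagram is described by its profile. Draw the box in row $i$ and column $j$ as the rectangle $\alpha(j-1)\le X\le\alpha j$, $i-1\le Y\le i$. The outer boundary of the diagram, continued along the two axes, is a graph $X+Y=\omega_\lambda(X-Y)$. The function $\omega_\lambda$ is piecewise linear with slopes $\pm1$, and $\omega_\lambda(u)=|u|$ for large $|u|$. Let $\omega_n$ be the profile of a partition with law \eqref{jack}, and put
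$$
\Omega(x)=\begin{cases}\frac2\pi\big(x\arcsin\frac x2+\sqrt{4-x^2}\big),&|x|\le2,\\ |x|,&|x|>2,\end{cases}
$$
$$
\Omega_t(u)=\sqrt{\alpha t}\;\Omega\big(u/\sqrt{\alpha t}\big),\qquad \Omega_0(u)=|u|,\qquad D_n(u)=\omega_n(u)-\Omega_n(u).
$$
The limit shape theorem states that $\sup_u|D_n(u)|=o(\sqrt n)$ in probability. It is due to Logan and Shepp \cite{LS} and Vershik and Kerov \cite{VK} for $\alpha=1$, and to Do{\l}\k{e}ga and F\'eray \cite{DF} for all $\alpha$. Integrals of $D_n$ against polynomials are asymptotically normal; see \cite{Ker93,IO} for $\alpha=1$ and \cite{DF,DS,Moll} in general. The Gaussian limit is only a generalized function, so these results leave two questions open.

The first is the law of $D_n(u)$ at one point, or of one row $\lambda_i$. For $\alpha=1$, Bogachev and Su \cite{BS} found Gaussian fluctuations of size $\sqrt{\ln n}$ in the bulk, in analogy with Gustavsson's theorem for the GUE \cite{Gus}. Their proof rests on the determinantal structure found in \cite{BOO}, which is special to $\alpha=1$. For other $\alpha$, Guionnet and Huang \cite{GH} obtained rigidity estimates for discrete $\beta$-ensembles, and the Tracy--Widom limit of the first row when $\beta\ge1$. Their rigidity estimates lose a small power of the number of particles, and so do not see the scale $\sqrt{\ln n}$. We know of no pointwise CLT for any $\alpha\ne1$.

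The second question is the true rate in the limit shape theorem, that is, the size of $\sup_u|D_n(u)|$. The corresponding problem for random matrices was solved in \cite{CFLW,BLZ}. For Young diagrams we know of no answer, even when $\alpha=1$.

Our starting point is the method used by Pan, Shao and Zhou \cite{PSZ} for sample covariance matrices. They smooth the spectral distribution at a shrinking bandwidth, express the result through the Stieltjes transform, and decompose it into martingale differences by revealing one column at a time. This gives a CLT with logarithmic variance, and then a CLT for the smoothed quantiles. Here we smooth the profile with the Poisson kernel,
\begin{equation}\label{smooth}
S_n(u+i\eta)=(P_\eta*D_n)(u),\qquad P_\eta(x)=\frac1\pi\,\frac{\eta}{x^2+\eta^2},
\end{equation}
and reveal one box at a time. We are able to take the bandwidth $\eta$ down to the distance between neighbouring corners of the diagram. The smoothing can then be removed, and both questions are settled for every $\alpha>0$.

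\section{Main results}

We begin with notation and the facts about the measure \eqref{jack} that will be needed. The parameter $\alpha$ is fixed, and
$$\kappa=2\alpha/\pi^2 .$$
Unless stated otherwise, $C$, $c$ and the constants in $O(\cdot)$ and $\asymp$ are deterministic and depend only on $\alpha$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable and $\C^+$ for the upper half-plane.

Let $x_1<y_1<\cdots<y_{r-1}<x_r$ be the local minima and maxima of $\omega_\lambda$, and set
$$
G_\lambda(z)=\frac{\prod_j(z-y_j)}{\prod_j(z-x_j)} .
$$
Kerov \cite{Ker00} identified the partial fractions of $G_\lambda$ and $1/G_\lambda$ with the transition and cotransition probabilities of a growth process. His result is the following. There is a Markov chain $\emptyset=\lambda^{(0)}\subset\lambda^{(1)}\subset\cdots$, which gains one box at each step, such that $\lambda^{(n)}$ has law \eqref{jack} and
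\begin{align}
G_n(z)&=\E\Big[\frac1{z-\xi_{n+1}}\,\Big|\,\F_n\Big],\label{up}\\
z-\frac1{G_n(z)}&=\alpha n\,\E\Big[\frac1{z-\xi_n-\alpha+1}\,\Big|\,\lambda^{(n)}\Big].\label{down}
\end{align}
Here $G_n=G_{\lambda^{(n)}}$, $\F_n=\sigma(\lambda^{(0)},\dots,\lambda^{(n)})$, and $\xi_n$ is the local minimum at which the $n$th box is placed. We realize all the profiles $\omega_n$ on this chain and write $\E_k=\E[\,\cdot\,|\F_k]$. Adding a box at $\xi$ adds $2(\delta_{\xi-1}-\delta_\xi-\delta_{\xi+\alpha-1}+\delta_{\xi+\alpha})$ to $\omega''$. Hence
\begin{equation}\label{ratio}
\frac{G_n(z)}{G_{n-1}(z)}=1+\frac{\alpha}{(z-\xi_n-\alpha)(z-\xi_n+1)} .
\end{equation}

For $t\ge0$ and $z\in\C^+$ the equation
\begin{equation}\label{jouk}
z=w+\alpha t/w
\end{equation}
has exactly one root $w=w_t(z)$ in $\C^+$, and $|w|^2>\alpha t$. The function $m_t=1/w_t$ is the Cauchy transform of the semicircle law of variance $\alpha t$. We put
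$$
s_t(z)=\sin\arg w_t(z),\qquad \nu_t(z)=s_t(z)\Im z,
$$
$$
R_n=\frac{G_n}{m_n}-1,\qquad \Lambda_n=\ln\frac{G_n}{m_n}.
$$
Both $G_n$ and $m_n$ map $\C^+$ to the lower half-plane, so the principal logarithm is well defined here. Finally, for $|u|<2\sqrt{\alpha n}$ let
$$
N_n(u)=\sqrt n\,\Big(1-\frac{u^2}{4\alpha n}\Big)^{3/2}.
$$
This is of order $\sqrt n$ in the bulk, and of order one at distance $n^{1/6}$ from the edges.

We first state the CLT for the profile.

\begin{theorem}\label{thm1}
Let $\alpha>0$.
\begin{itemize}
\item[1)] We have $|\E D_n(u)|\le C$ for all $n\ge1$ and $u\in\R$. If $N_n(u)\ge2$, then
$$
\Var D_n(u)=\kappa\ln N_n(u)+O\big(\sqrt{\ln N_n(u)}\big).
$$
\item[2)] If $N_n(u_n)\to\infty$, then $D_n(u_n)/\sqrt{\kappa\ln N_n(u_n)}\to N(0,1)$ in distribution.
\item[3)] Fix $d\ge1$ and $\varepsilon>0$. Let $u_1,\dots,u_d$ depend on $n$, with $|u_a|\le(2-\varepsilon)\sqrt{\alpha n}$ and $2\ln(1+|u_a-u_b|)/\ln n\to t_{ab}$. Then
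$$
\frac{\pi}{\sqrt{\alpha\ln n}}\big(D_n(u_1),\dots,D_n(u_d)\big)
$$
converges in distribution to a centered normal vector with covariance matrix $(1-t_{ab})$.
\end{itemize}
\end{theorem}

The rows are the quantiles of the profile. For $1\le i<2\sqrt{\alpha n}$, define $\varphi_{n,i}\in(0,\pi)$ and $\gamma_{n,i}>0$ by
$$
i=\frac2\pi\sqrt{\alpha n}\,(\sin\varphi_{n,i}-\varphi_{n,i}\cos\varphi_{n,i}),\qquad
\gamma_{n,i}=\frac{i+2\sqrt{\alpha n}\cos\varphi_{n,i}}{\alpha}.
$$

\begin{theorem}\label{thm2}
Let $\alpha>0$, and let $i=i(n)$ satisfy $\min(i,\gamma_{n,i})\to\infty$. Then, in distribution,
$$
\varphi_{n,i}\sqrt{\frac{2\alpha}{\ln\min(i,\gamma_{n,i})}}\;\big(\lambda^{(n)}_i-\gamma_{n,i}\big)\to N(0,1).
$$
\end{theorem}

\begin{remark}
For $\alpha=1$ and points in the bulk, these limit laws are those of \cite{BS}. Theorem \ref{thm2} also covers every sequence $i\to\infty$ with $i=o(\sqrt n)$, however slowly it grows.
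\end{remark}

Next comes the exact rate of convergence to the limit shape.

\begin{theorem}\label{thm3}
Let $\alpha>0$. Then, in probability,
$$
\frac1{\ln n}\sup_{u\in\R}|D_n(u)|\to\frac{\sqrt\alpha}{\pi}.
$$
More precisely, $\sup_u|D_n(u)|\le\frac{\sqrt\alpha}\pi\ln n+C\sqrt{\ln n}$ with probability tending to one. Moreover, for each nondegenerate compact interval $I\subset(-2,2)$ and each choice of sign,
$$
\frac1{\ln n}\max_{x\in I}\big(\pm D_n(\sqrt{\alpha n}\,x)\big)\to\frac{\sqrt\alpha}\pi\quad\text{in probability}.
$$
\end{theorem}

\begin{remark}
After the usual rescaling the parameter $\alpha$ disappears:
$$
\sup_{x\in\R}\Big|\frac{\omega_n(\sqrt{\alpha n}\,x)}{\sqrt{\alpha n}}-\Omega(x)\Big|=\big(1+o_\P(1)\big)\frac{\ln n}{\pi\sqrt n}.
$$
We do not determine the second order term.
\end{remark}

All three theorems depend on a local law without logarithmic losses.

\begin{theorem}\label{thm4}
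There are $C_0,c_0>0$ with the following property. If $n\ge0$, $\eta=\Im z\ge C_0$, $\nu_n(z)\ge1$ and $1\le p\le c_0\eta^2$, then
$$
\|R_n(z)\|_p\le C\sqrt p/\eta .
$$
\end{theorem}

Here is the plan. Section \ref{sec-mart} approximates the smoothed profile by a martingale and computes its conditional covariances. The estimates used there, including Theorem \ref{thm4}, are proved in Section \ref{sec-local}, which does not depend on the arguments of Section \ref{sec-mart}. Section \ref{sec-desm} removes the smoothing. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec-clt}, and Theorem \ref{thm3} in Section \ref{sec-max}. Elementary lemmas are collected in Appendix 1, and the covariance is evaluated in Appendix 2.

We close this section with some comments on the proofs and on the origin of their ingredients. The central estimate is that $D_n(u)$ differs from an explicit martingale by a random variable with bounded moments, uniformly in $u\in\R$ and $n$. To obtain it we let the spectral parameter move along a characteristic of the complex Burgers equation, which cancels the drift to first order. This equation was connected with the Plancherel growth process by Kerov \cite{Ker99}, and characteristics are a standard tool for Dyson Brownian motion; see for example \cite{HL}. Martingales and exchangeable pairs built from the growth process were used by Fulman \cite{Ful04,Ful06} for character ratios.

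For Theorem \ref{thm4} we combine \eqref{up} and \eqref{down} into a loop equation at fixed $n$, a relative of the discrete loop equations of \cite{BGG}. The idea of bounding high moments directly from a loop equation, and of using the resulting optimal local law to remove a smoothing, comes from the work of Bourgade, Mody and Pain \cite{BMP} on continuous $\beta$-ensembles. The lower bound in Theorem \ref{thm3} is a multiscale second moment argument in the manner of \cite{Kis,ABB}.

\section{Martingale decomposition of the smoothed profile}\label{sec-mart}

Extend $G_k$ and $m_k$ to the lower half-plane by conjugation. For an analytic function $F$ write $F[z,z']=(F(z)-F(z'))/(z-z')$ and $F[z,z]=F'(z)$. The following consequence of Theorem \ref{thm4} is proved in Section \ref{sec-local}.

\begin{lemma}\label{lem-est}
There are $c_1>0$ and $C_1\ge10(1+\alpha)$, with $c_1C_1^2\ge2$, such that the following holds. Let $k\ge0$, and let $z,z'\in\C^+$ have imaginary parts $\eta,\eta'$ and satisfy $\nu_k(z),\nu_k(z')\ge C_1$. Then for $1\le p\le2c_1\min(\eta,\eta')^2$,
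\begin{equation}\label{est1}
\|R_k(z)\|_p+\|\Lambda_k(z)\|_p\le C\sqrt p/\eta,
\end{equation}
\begin{equation}\label{est2}
\big\|(G_k-m_k)[z,z']\big\|_p+\big\|(G_k-m_k)[z,\overline{z'}]\big\|_p\le C\sqrt p\,\Big(\frac{|m_k(z)|}{\eta^2}+\frac{|m_k(z')|}{\eta'^2}\Big).
\end{equation}
\end{lemma}

Fix $n\ge1$. We call $z=u+i\eta\in\C^+$ \emph{admissible} if $\nu_n(z)\ge C_1$. For such $z$ write $w=w_n(z)$, $s=s_n(z)$, $\nu=\eta s$, and define
$$
z_t=w+\frac{\alpha t}w,\qquad \eta_t=\Im z_t=\eta+(n-t)\frac{\alpha s}{|w|},\qquad 0\le t\le n .
$$
Then $z_n=z$, $m_t(z_t)=1/w$ and $\nu_t(z_t)=\eta_ts\ge\nu$. In particular Lemma \ref{lem-est} applies to $(k,z_k)$. We also have $C_1\le\eta\le\eta_t\le|w|$ and $|z_{k+1}-z_k|=\alpha/|w|\le1/10$. Comparison with an integral gives
\begin{equation}\label{sum}
\sum_{k=0}^{n-1}\frac1{|w|\eta_k^2}\le\frac1{\alpha s}\int_\eta^\infty\frac{dy}{y^2}=\frac1{\alpha\nu}.
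\end{equation}

Let $\tau$ be the compactly supported function with $\tau''=\delta_{-1}-\delta_0-\delta_{\alpha-1}+\delta_\alpha$, so that $\omega_{k+1}-\omega_k=2\tau(\cdot-\xi_{k+1})$. It is nonnegative and supported in $[-1,\alpha]$, with $\int\tau=\alpha$ and $b:=\int y\tau(y)\,dy=\alpha(\alpha-1)/2$. Put
$$
h(\zeta)=\int\frac{\tau(y)}{\zeta-y}\,dy,\qquad Y_k=-\frac2\pi\Im h(z_{k+1}-\xi_{k+1}),\qquad Z_k=Y_k-\E_kY_k,
$$
$$
M(z)=\sum_{k=0}^{n-1}Z_k .
$$
The $Z_k$ are martingale differences, and
\begin{equation}\label{incr}
|Z_k|\le C/\eta_k\le C/\nu .
\end{equation}
With $\zeta_k=z_k-\xi_{k+1}$ we have $|\zeta_k|\ge\eta_k\ge10(1+\alpha)$. Expanding $(\zeta_k+\alpha/w-y)^{-1}$ and using $|w|\ge\eta_k$, we obtain
\begin{equation}\label{hexp}
h(z_{k+1}-\xi_{k+1})=\frac\alpha{\zeta_k}+\frac b{\zeta_k^2}+O\Big(\frac1{\eta_k|\zeta_k|^2}\Big).
\end{equation}
In this section $R_k$ and $\Lambda_k$ are evaluated at $z_k$. By \eqref{up},
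\begin{equation}\label{mom}
\begin{gathered}
\E_k\zeta_k^{-1}=G_k(z_k)=\frac{1+R_k}w,\qquad \E_k\zeta_k^{-2}=-G_k'(z_k),\\
\E_k|\zeta_k|^{-2}=\frac{|\Im G_k(z_k)|}{\eta_k}\le\frac{1+|R_k|}{|w|\eta_k}.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop1}
If $z$ is admissible and $1\le p\le c_1\nu^2$, then
$$
\|S_n(z)-M(z)\|_p\le C(1+p/\nu).
$$
\end{proposition}

\begin{proof}
Let $A_k(\zeta)=\frac12\int D_k(x)(\zeta-x)^{-1}dx$. Then $A_0=0$ and $S_n=-\frac2\pi\Im A_n$. By Lemma \ref{lem-prof} in Appendix 1,
\begin{align*}
A_{k+1}(z_{k+1})-A_k(z_k)={}&A_k(z_{k+1})-A_k(z_k)+h(z_{k+1}-\xi_{k+1})\\
&-\alpha\int_k^{k+1}m_t(z_{k+1})\,dt .
\end{align*}
The same lemma gives $A_k'=-\Lambda_k$, and Lemma \ref{lem-cauchy} gives $|\Lambda_k'(\zeta)|\le2/\Im\zeta$. Therefore
$$
A_k(z_{k+1})-A_k(z_k)=-\frac\alpha w\Lambda_k+O\Big(\frac1{|w|^2\eta_k}\Big).
$$
Since $m_t(z_t)=1/w$, Lemma \ref{lem-cauchy} also shows that $m_t(z_{k+1})=1/w+O(|w|^{-2}\eta_k^{-1})$ for $k\le t\le k+1$. By \eqref{hexp} and \eqref{mom},
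$$
\E_kh(z_{k+1}-\xi_{k+1})=\frac\alpha w(1+R_k)-bG_k'(z_k)+O\Big(\frac{1+|R_k|}{|w|\eta_k^2}\Big).
$$
Summing over $k$ and using $\eta_k\le|w|$, we arrive at
\begin{equation}\label{drift}
S_n(z)-M(z)=-\frac2\pi\Im\sum_{k=0}^{n-1}\Big[\frac\alpha w(R_k-\Lambda_k)-bG_k'(z_k)+O\Big(\frac{1+|R_k|}{|w|\eta_k^2}\Big)\Big].
\end{equation}

As $\Lambda_k=\ln(1+R_k)$, separate consideration of $|R_k|\le1/2$ and $|R_k|>1/2$ gives $|R_k-\Lambda_k|\le3|R_k|^2+|\Lambda_k|^2$. Hence $\|R_k-\Lambda_k\|_p\le Cp/\eta_k^2$ by \eqref{est1}. By \eqref{est2},
$$
\|G_k'(z_k)-m_k'(z_k)\|_p\le\frac{C\sqrt p}{|w|\eta_k^2}.
$$
In view of \eqref{sum}, the right side of \eqref{drift} therefore differs from $\frac{2b}\pi\Im\sum_km_k'(z_k)$ by at most $Cp/\nu$ in $L^p$. Differentiating \eqref{jouk} gives $m_k'(z_k)=-1/(w^2-\alpha k)$. By \eqref{riemann} in Appendix 2,
$$
\alpha\Im\sum_{k=0}^{n-1}m_k'(z_k)=\arg(1-\alpha n/w^2)+O(1)=O(1).
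$$
This proves the proposition.
\end{proof}

\subsection{The conditional covariances}

Let $z'$ be a second admissible point. In the remainder of this section a prime marks the quantities attached to $z'$. Define
\begin{equation}\label{ck}
c_k(w,w')=\alpha\kappa\,\Re\Big[\frac1{w\overline{w'}-\alpha k}-\frac1{ww'-\alpha k}\Big],
\end{equation}
\begin{equation}\label{V}
V(z,z')=\kappa\ln\bigg|\frac{1-\alpha n/(ww')}{1-\alpha n/(w\overline{w'})}\bigg| ,
\end{equation}
and write $\langle M(z),M(z')\rangle=\sum_{k<n}\E_k[Z_kZ_k']$.

\begin{proposition}\label{prop2}
For $1\le p\le c_1\min(\nu,\nu')^2$ and $0\le k<n$,
\begin{equation}\label{cov1}
\big\|\E_k[Z_kZ_k']-c_k(w,w')\big\|_p\le C\sqrt p\,\Big(\frac1{|w|\eta_k^2}+\frac1{|w'|\eta_k'^2}\Big)+\frac Cn .
\end{equation}
Consequently,
\begin{equation}\label{cov2}
\big\|\langle M(z),M(z')\rangle-V(z,z')\big\|_p\le C .
\end{equation}
\end{proposition}

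\begin{proof}
We have $\E_k[Z_kZ_k']=\E_k[Y_kY_k']-\E_kY_k\,\E_kY_k'$. By \eqref{hexp} and \eqref{mom}, $|\E_kY_k|\le C(1+|R_k|)/|w|$. Since $|w||w'|\ge\alpha n$, the product of the conditional means has $L^p$ norm at most $C/n$ by \eqref{est1}.

Next, \eqref{hexp} gives
$$
Y_kY_k'=2\alpha\kappa\,\Im\frac1{\zeta_k}\,\Im\frac1{\zeta_k'}+O\big(|\zeta_k|^{-3}+|\zeta_k'|^{-3}\big).
$$
The conditional expectation of the error is within the bound in \eqref{cov1}, by \eqref{mom} and \eqref{est1}. Using $2\Im x\Im y=\Re(x\bar y-xy)$ and \eqref{up}, we find that the conditional expectation of the main term equals
$$
\alpha\kappa\,\Re\big(G_k[z_k,z_k']-G_k[z_k,\overline{z_k'}]\big).
$$
By \eqref{est2} we may replace $G_k$ by $m_k$ here. Finally,
$$
m_k[z_k,z_k']=\frac{1/w-1/w'}{(w-w')\big(1-\alpha k/(ww')\big)}=-\frac1{ww'-\alpha k}.
$$
The same formula holds with $z_k'$ and $w'$ conjugated. This proves \eqref{cov1}. Summing over $k$ and applying \eqref{sum} and \eqref{riemann} gives \eqref{cov2}.
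\end{proof}

\section{The convergence rate of $G_n(z)$ to $m_n(z)$}\label{sec-local}

\begin{proof}[Proof of Theorem \ref{thm4}]
Since $R_0=0$, assume $n\ge1$. It suffices to bound $\|R_n(z)\|_{2p}$ for integers $1\le p\le c_0\eta^2$. Write
$$
w=w_n(z),\quad s=s_n(z),\quad \xi=\xi_n,\quad G=G_n(z),\quad G_-=G_{n-1}(z).
$$
For $g$ in the lower half-plane put
$$
R(g)=wg-1,\qquad B(g)=w-\alpha ng,\qquad f(g)=\frac{wg}{B(g)}\,R(g)^{p-1}\,\overline{R(g)}^{\,p}.
$$
Thus $R(G)=R_n(z)$. Taking imaginary parts in $B(g)$, and in $B(g)/(\alpha n wg)=(\alpha ng)^{-1}-w^{-1}$, we obtain
\begin{equation}\label{B}
|B(g)|\ge\alpha n|\Im g|,\qquad |B(g)|\ge s\,\alpha n|g| .
\end{equation}
By \eqref{jouk}, $z-1/g-\alpha ng=R(g)B(g)/(wg)$. Hence \eqref{down} yields the loop equation
\begin{equation}\label{loop}
\E|R(G)|^{2p}=\alpha n\,\E\Big[f(G)\Big(\frac1{z-\xi-\alpha+1}-G\Big)\Big].
\end{equation}

The expression in square brackets is the sum of the three terms
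\begin{align*}
T_1&=\big(f(G)-f(G_-)\big)\Big(\frac1{z-\xi-\alpha+1}-G\Big),\\
T_2&=f(G_-)\Big(\frac1{z-\xi-\alpha+1}-\frac1{z-\xi}+G_--G\Big),\\
T_3&=f(G_-)\Big(\frac1{z-\xi}-G_-\Big).
\end{align*}
By \eqref{up}, $\E T_3=0$. Let $t=|z-\xi|^{-2}\le\eta^{-2}$. For $\eta\ge2(1+\alpha)$, \eqref{ratio} gives
\begin{equation}\label{step}
|G-G_-|\le4\alpha|G_-|\,t .
\end{equation}
Since $|G|,|G_-|\le1/\eta$, it follows that
\begin{equation}\label{T12}
|T_1|+|T_2|\le Ct\Big(|f(G_-)|+\frac{|G_-|}\eta\sup_{g\in[G_-,G]}|\nabla f(g)|\Big).
\end{equation}

Introduce the $\F_{n-1}$-measurable variable
$$
X=|R(G_-)|+4\alpha|wG_-|/\eta^2 .
$$
Let $C_0$ be large and let $g\in[G_-,G]$. By \eqref{step}, $|R(g)|\le X$ and $\frac12|G_-|\le|g|\le2|G_-|$. Also $|wG_-|\le1+X$. By \eqref{step}, \eqref{B} and $s\eta\ge1$,
$$
|B(g)-B(G_-)|\le\frac{4\alpha|B(G_-)|}{s\eta^2}\le\frac12|B(G_-)| .
$$
We have $|f(G_-)|\le(1+X)X^{2p-1}/|B(G_-)|$. Differentiate the factors of $f$, and use the second bound in \eqref{B} for the derivative of $1/B$. This gives
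$$
|G_-|\,|\nabla f(g)|\le\frac C{|B(G_-)|}\Big(\frac{(1+X)X^{2p-1}}s+p(1+X)^2X^{2p-2}\Big).
$$
The right sides of these two bounds are $\F_{n-1}$-measurable. Moreover, by \eqref{up} and the first bound in \eqref{B},
$$
\alpha n\,\E_{n-1}t=\alpha n|\Im G_-|/\eta\le|B(G_-)|/\eta .
$$
Inserting all this into \eqref{loop} and \eqref{T12}, and using $s\eta\ge1$ once more, we conclude that
\begin{equation}\label{rec}
\E|R(G)|^{2p}\le C\,\E\Big[\frac{(1+X)X^{2p-1}}\eta+\frac{p(1+X)^2X^{2p-2}}{\eta^2}\Big],
\end{equation}
with $C$ independent of $p$.

Let $x=\|R(G)\|_{2p}$ and $y=\|X\|_{2p}$. Both are finite, since the chain has finitely many states at time $n$. By \eqref{step},
$$
|R(G)|\le X\le|R(G)|+16\alpha(1+|R(G)|)/\eta^2 .
$$
Suppose that $x\ge K\sqrt p/\eta$ for some $K\ge1$. Taking $c_0\le1$, we get
$$
1\le\frac yx\le1+16\alpha\Big(\frac1{\eta^2}+\frac1{\sqrt p\,\eta}\Big)\le1+\frac{32\alpha}p .
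$$
Thus $y^{2p}\le Cx^{2p}$. H\"older's inequality and \eqref{rec} now give
$$
1\le C\Big[\frac{1+1/x}\eta+\frac{p(1+1/x)^2}{\eta^2}\Big]\le C\Big[\frac1{C_0}+\frac1K+2c_0+\frac2{K^2}\Big].
$$
This is false when $C_0$ and $K$ are large and $c_0$ is small, all in terms of $\alpha$. Hence $x<K\sqrt p/\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-est}]
Take $c_1=c_0/8$, and take $C_1\ge4C_0+10(1+\alpha)$ with $c_1C_1^2\ge2$. The bound on $R_k$ is Theorem \ref{thm4}.

To bound $\Lambda_k$, write $z=u+i\eta$ and $r_j=|R_k(u+i2^j\eta)|$. Let $J$ be the least $j\ge0$ with $r_j\le1/2$. It is finite because $R_k$ vanishes at infinity. If $J=0$, then $|\Lambda_k(z)|\le2r_0$. If $J\ge1$, then $|\Lambda_k'(\zeta)|\le2/\Im\zeta$ gives
$$
|\Lambda_k(z)|\le1+2J\le3J\le6\sum_{j<J}r_j .
$$
In either case $|\Lambda_k(z)|\le6\sum_{j\ge0}r_j$. By Lemma \ref{lem-cauchy}, $\nu_k(u+iy)$ is nondecreasing in $y$, so Theorem \ref{thm4} applies to each $r_j$. Summing a geometric series proves \eqref{est1}.

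For \eqref{est2} we may assume $\eta\le\eta'$. Since $G_k-m_k=m_kR_k$ and $|z-\overline{z'}|\ge\eta'$, the bound on the second divided difference follows from \eqref{est1}. So does the bound on the first if $|z-z'|\ge\eta'/4$. If $|z-z'|<\eta'/4$, use
$$
(G_k-m_k)[z,z']=\frac1{2\pi i}\oint_{|\zeta-z'|=\eta'/2}\frac{m_k(\zeta)R_k(\zeta)}{(\zeta-z)(\zeta-z')}\,d\zeta .
$$
On this circle Lemma \ref{lem-cauchy} gives $|m_k(\zeta)|\le2|m_k(z')|$ and $\nu_k(\zeta)\ge C_1/4$. Theorem \ref{thm4} and Minkowski's inequality complete the proof.
\end{proof}

\section{The removal of the smoothing}\label{sec-desm}

The Lipschitz property of $D_n$ alone does not compare $S_n$ with $D_n$ well enough. The Poisson kernel has heavy tails, and near the edges $\eta$ is much larger than $\nu$. The next estimate deals with both difficulties.

\begin{proposition}\label{prop3}
For every $z=u+i\eta\in\C^+$,
\begin{equation}\label{desm}
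|D_n(u)-S_n(z)|\le C\big(\nu_n(z)+\eta|\Lambda_n(z)|\big).
\end{equation}
If $z$ is admissible and $1\le p\le c_1\nu^2$, then
\begin{equation}\label{main}
\|D_n(u)-M(z)\|_p\le C\nu .
\end{equation}
\end{proposition}

\begin{proof}
The distributional derivative of $x\mapsto\arctan(\eta/(u-x))$ is $\pi P_\eta(u-x)-\pi\delta_u$. Integration by parts and \eqref{LamD} therefore show that
\begin{align*}
&S_n(z)-D_n(u)-\frac{2\eta}\pi\Re\Lambda_n(z)\\
&\qquad=-\frac1\pi\int D_n'(x)\Big[\arctan\frac\eta{u-x}-\frac{\eta(u-x)}{(u-x)^2+\eta^2}\Big]dx .
\end{align*}
The bracket is bounded, and it is $O(\eta^3/|u-x|^3)$ for $|u-x|\ge\eta$. Hence the right side is at most $C\eta\,(P_\eta*|D_n'|)(u)$ in absolute value.

Since $\omega_n$ and $\Omega_n$ are $1$-Lipschitz, $|D_n'|\le(1\mp\omega_n')+(1\mp\Omega_n')$ for both signs. Let $\vartheta=\arg w_n(z)=|\arg m_n(z)|$. Then $|\arg G_n(z)|$ differs from $\vartheta$ by at most $|\Lambda_n(z)|$, and \eqref{argG} gives
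$$
(P_\eta*|D_n'|)(u)\le\frac2\pi\big(2\min(\vartheta,\pi-\vartheta)+|\Lambda_n(z)|\big)\le C\big(s_n(z)+|\Lambda_n(z)|\big).
$$
This proves \eqref{desm}. Together with \eqref{est1} and Proposition \ref{prop1}, it bounds the left side of \eqref{main} by $C(\nu+\sqrt p+1+p/\nu)\le C\nu$.
\end{proof}

For each $u\in\R$ the function $\eta\mapsto\nu_n(u+i\eta)$ is continuous, and tends to $0$ and $\infty$ at the two ends of $(0,\infty)$. Thus \eqref{main} can be used at any $u$ with any prescribed value $\nu\ge C_1$.

\section{The proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec-clt}

\begin{proof}[Proof of Theorem \ref{thm1}]
Given $u$, choose $z=u+i\eta$ with $\nu_n(z)=C_1$. By \eqref{main} and \eqref{cov2} with $p=2$,
\begin{equation}\label{L2}
\|D_n(u)-M(z)\|_2\le C,\qquad \E M(z)=0,\qquad \E M(z)^2=V(z,z)+O(1).
\end{equation}
If $N_n(u)\ge2$, then $V(z,z)=\kappa\ln N_n(u)+O(1)$ by Lemma \ref{lem-V} in Appendix 2. This proves 1).

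For 2), divide $M(z)$ by $\sqrt{\kappa\ln N_n(u_n)}$. By \eqref{incr} the normalized increments tend to zero uniformly, so the Lindeberg condition holds. By \eqref{cov2} the normalized conditional variance tends to $1$ in $L^2$. The martingale CLT \cite[Theorem 35.12]{Bil} gives the limit $N(0,1)$, and \eqref{L2} transfers it to $D_n(u_n)$.

For 3), choose $z^{(a)}$ above $u_a$ in the same way. By \eqref{cov2} and Lemma \ref{lem-V},
$$
\frac{\pi^2}{\alpha\ln n}\big\langle M(z^{(a)}),M(z^{(b)})\big\rangle\to1-t_{ab}\quad\text{in }L^2 .
$$
The preceding argument applies to every linear combination of the $M(z^{(a)})$; if the limiting variance is zero, the normalized combination tends to zero in $L^2$. The Cram\'er--Wold device finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We invert the distribution function, as is done for quantiles in \cite{PSZ}. Put
$$
y(u)=\tfrac12(\omega_n(u)-u),\qquad y_0(u)=\tfrac12(\Omega_n(u)-u).
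$$
Then $y(u)$ is the $Y$-coordinate of the boundary point with $X-Y=u$. It is nonincreasing, and it takes the value $i-1/2$ only at $u=\alpha\lambda_i^{(n)}-i+1/2$. Consequently
\begin{equation}\label{invert}
\{\alpha\lambda^{(n)}_i-i+\tfrac12\le u\}=\{D_n(u)\le2(i-y_0(u))-1\}.
\end{equation}
For $u=2\sqrt{\alpha n}\cos\varphi$ with $0<\varphi<\pi$, we have
$$
y_0(u)=\frac2\pi\sqrt{\alpha n}\,(\sin\varphi-\varphi\cos\varphi),\qquad y_0'(u)=-\frac\varphi\pi,\qquad N_n(u)=\sqrt n\sin^3\varphi .
$$

Now let $\varphi=\varphi_{n,i}$, $u_*=2\sqrt{\alpha n}\cos\varphi$ and $N=N_n(u_*)$. Then $y_0(u_*)=i$ and $\alpha\gamma_{n,i}=y_0(-u_*)$. Since $\sin x-x\cos x\asymp x^3$ on $(0,\pi]$, it follows that $N\asymp\min(i,\gamma_{n,i})\to\infty$. Fix $x\in\R$ and set
$$
u_x=u_*+\frac12+\frac x\varphi\sqrt{\frac{\alpha\ln N}2}.
$$
Then $|u_x-u_*|\le C_x\sqrt{\ln N}/\sin\varphi$, while the distance from $u_*$ to the nearer edge $\pm2\sqrt{\alpha n}$ is of order $N/\sin\varphi$. So between $u_*$ and $u_x$ the angle changes by $o(\sin\varphi)$. Therefore $N_n(u_x)\sim N$ and
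$$
2(i-y_0(u_x))-1=(x+o(1))\sqrt{\kappa\ln N}.
$$
At $u=u_x$ the event on the left of \eqref{invert} is
$$
\big\{\varphi\sqrt{2\alpha/\ln N}\,(\lambda^{(n)}_i-\gamma_{n,i})\le x\big\}.
$$
By part 2) of Theorem \ref{thm1}, its probability tends to the standard normal distribution function at $x$.
\end{proof}

\section{The proof of Theorem \ref{thm3}}\label{sec-max}

We use two tail bounds. If $\|X\|_p\le B$, then $\P(|X|>eB)\le e^{-p}$. Freedman's inequality \cite{Fre} states that a martingale $M$ starting from zero, with increments bounded by $B$, satisfies
\begin{equation}\label{freed}
\P\big(|M|\ge x,\ \langle M,M\rangle\le v\big)\le2\exp\Big(-\frac{x^2}{2v+2Bx/3}\Big).
\end{equation}

\subsection{The upper bound}

For $|u|\ge2\sqrt{\alpha n}$, the function $D_n(u)=\omega_n(u)-|u|$ is nonnegative and nonincreasing in $|u|$. Also $D_n$ is $2$-Lipschitz. It is therefore enough to bound $|D_n(u)|$ at the $O(\sqrt n)$ integers $u$ with $|u|\le2\sqrt{\alpha n}$.

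For each such $u$, choose $z=u+i\eta$ with $\nu=\sqrt{(\ln n)/c_1}$, and take $p=\ln n$. For large $n$ this point is admissible, and $V(z,z)\le(\alpha/\pi^2)\ln n$ by \eqref{Vdiag}. By \eqref{main} and \eqref{cov2}, outside an event of probability $2/n$,
$$
|D_n(u)-M(z)|\le C\sqrt{\ln n},\qquad\langle M(z),M(z)\rangle\le v:=\frac\alpha{\pi^2}\ln n+C .
$$
Apply \eqref{freed} with $B=C/\sqrt{\ln n}$, which is allowed by \eqref{incr}, and with $x=\frac{\sqrt\alpha}\pi\ln n+C'\sqrt{\ln n}$. If $C'$ is a large enough constant, then for large $n$
$$
\frac{x^2}{2v+2Bx/3}\ge\frac12\ln n+\sqrt{\ln n}.
$$
A union bound over $u$ shows that, with probability tending to one,
\begin{equation}\label{upper}
\sup_{u\in\R}|D_n(u)|\le\frac{\sqrt\alpha}\pi\ln n+C\sqrt{\ln n}.
\end{equation}

\subsection{The lower bound}

We treat the plus sign. For the minus sign, replace $Z_k$ by $-Z_k$ throughout. Fix an integer $K\ge4$ and numbers $\gamma>0$, $\varepsilon\in(0,1)$ such that
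\begin{equation}\label{gam}
\gamma\varepsilon<1-\gamma^2\kappa/2 .
\end{equation}
In this subsection constants may also depend on $K$, $\gamma$, $\varepsilon$ and $I$. Put
$$
\delta=\frac1{2K},\qquad\ell=\delta\ln n,\qquad\varrho=n^{-1/2+\delta}=n^{-(K-1)\delta}.
$$
Choose a nondegenerate compact interval of angles $\vartheta\in(0,\pi)$ for which $2\cos\vartheta$ is interior to $I$. Let $\Theta$ be the set of multiples of $\varrho$ in this interval. For $\vartheta\in\Theta$ define
$$
w^\vartheta=\sqrt{\alpha n}\,e^{\varrho+i\vartheta},\qquad z^\vartheta=w^\vartheta+\alpha n/w^\vartheta,
$$
and let $Z_k^\vartheta$ be the increments of $M(z^\vartheta)$. With $L_k=ne^{2\varrho}-k$ we have $\eta_k\asymp L_k/\sqrt n$ and $\eta\asymp\nu\asymp n^\delta$ at all these points. In particular they are admissible for large $n$.

Let $k_j=n-\lfloor n^{1-j\delta}\rfloor$ for $1\le j\le K-2$, and let $k_{K-1}=n$. Then $L_{k_j}\asymp n^{1-j\delta}$ for $1\le j\le K-1$. Write $c_k^{\vartheta\vartheta'}=c_k(w^\vartheta,w^{\vartheta'})$. In \eqref{ck} the second denominator has modulus at least $cn$. The first equals $\alpha L_k$ when $\vartheta=\vartheta'$, and always has modulus at least $\max(\alpha L_k,cn|\vartheta-\vartheta'|)$. Hence
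\begin{equation}\label{cbounds}
c_k^{\vartheta\vartheta}=\frac\kappa{L_k}+O\Big(\frac1n\Big),\qquad|c_k^{\vartheta\vartheta'}|\le\frac C{L_k},\qquad\sum_{k=k_j}^{n-1}|c_k^{\vartheta\vartheta'}|\le\frac{Cn^{-j\delta}}{|\vartheta-\vartheta'|}.
\end{equation}

Let $\epsilon_k=C_2(n^{1/2+\delta/4}L_k^{-2}+n^{-1})$. Let $\G_k\in\F_k$ be the event that
$$
\big|\E_r[Z_r^\vartheta Z_r^{\vartheta'}]-c_r^{\vartheta\vartheta'}\big|\le\epsilon_r\quad\text{for all }r\le k\text{ and }\vartheta,\vartheta'\in\Theta,
$$
and let $\G=\G_{n-1}$. If $C_2$ is large, then \eqref{cov1} with $p=n^{\delta/2}$ gives
\begin{equation}\label{good}
\P(\G^c)\le Cn^2e^{-n^{\delta/2}}.
\end{equation}
Note also that $\sum_{k<n}\epsilon_k=O(1)$ and $\sum_{k_1\le k<n}\epsilon_k=o(1)$.

\begin{lemma}\label{lem-lap}
Fix $A>0$. Uniformly in $\vartheta,\vartheta'\in\Theta$ and in deterministic $a_k,a_k'\in[-A,A]$,
$$
\E\Big[\one_\G\exp\sum_{k=k_1}^{n-1}\big(a_kZ_k^\vartheta+a_k'Z_k^{\vartheta'}\big)\Big]=(1+o(1))\exp\Big(\frac12\sum_{k=k_1}^{n-1}q_k\Big),
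$$
where $q_k=a_k^2c_k^{\vartheta\vartheta}+2a_ka_k'c_k^{\vartheta\vartheta'}+a_k'^2c_k^{\vartheta'\vartheta'}$.
\end{lemma}

\begin{proof}
Let $U_k=\one_{\G_k}(a_kZ_k^\vartheta+a_k'Z_k^{\vartheta'})$. Then $\E_kU_k=0$, and $|U_k|\le Cn^{-\delta}$ by \eqref{incr}. Therefore
$$
\ln\E_ke^{U_k}=\tfrac12\big(1+O(n^{-\delta})\big)\E_kU_k^2 ,
$$
and the analogous formula holds for $2U_k$. By \eqref{cbounds} and the definition of $\G_k$, we always have $\E_kU_k^2\le C(L_k^{-1}+\epsilon_k)$. These deterministic bounds add up to $O(\ln n)$.

The product $Q=\prod_{k=k_1}^{n-1}(e^{U_k}/\E_ke^{U_k})$ has mean one. Its denominators are at least one, so $\E Q^2\le\E\prod_ke^{2U_k}\le n^C$. By \eqref{good} and the Cauchy--Schwarz inequality, $\E[Q\one_\G]\to1$. On $\G$ we have $\E_kU_k^2=q_k+O(\epsilon_k)$, and hence
$$
Q=\exp\Big(\sum_kU_k-\frac12\sum_kq_k+o(1)\Big)
$$
with a deterministic bound on the error. The lemma follows.
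\end{proof}

For $1\le j\le K-1$ put
$$
M_j^\vartheta=\sum_{k_1\le k<k_j}Z_k^\vartheta,\qquad v_j^\vartheta=\sum_{k_1\le k<k_j}c_k^{\vartheta\vartheta}=(j-1)\kappa\ell+O(1).
$$
We omit the index $j$ when $j=K-1$. Define
$$
X^\vartheta=\one_\G\exp\big(\gamma M^\vartheta-\gamma^2v^\vartheta/2\big),\qquad
\mathcal B^\vartheta=\big\{|M_j^\vartheta-\gamma v_j^\vartheta|\le\varepsilon\ell\text{ for all }j\big\},
$$
$$
W=\frac1{|\Theta|}\sum_{\vartheta\in\Theta}X^\vartheta\one_{\mathcal B^\vartheta}.
$$
We claim that $\E W\to1$ and $\limsup\E W^2\le1$.

By Lemma \ref{lem-lap}, $\E X^\vartheta\to1$, and for fixed $t$
$$
\E\big[X^\vartheta e^{\pm t(M_j^\vartheta-\gamma v_j^\vartheta)}\big]=(1+o(1))e^{t^2v_j^\vartheta/2}.
$$
Taking $t=\varepsilon/(\kappa K)$, we see that the part of $\E X^\vartheta$ coming from the complement of $\mathcal B^\vartheta$ is $O(e^{-t\varepsilon\ell/2})$. Hence $\E W\to1$.

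For the second moment, Lemma \ref{lem-lap} and \eqref{cbounds} give
$$
\E[X^\vartheta X^{\vartheta'}]\le(1+o(1))\exp\big(Cn^{-\delta}/|\vartheta-\vartheta'|\big).
$$
Thus the pairs with $|\vartheta-\vartheta'|\ge n^{-\delta/2}$ contribute at most $1+o(1)$ to $\E W^2$. The pairs with $n^{-\delta}\le|\vartheta-\vartheta'|<n^{-\delta/2}$ contribute $O(n^{-\delta/2})$.

For any other pair, let $j$ be the least index in $\{2,\dots,K-1\}$ with $|\vartheta-\vartheta'|\ge n^{-j\delta}$, and let $j=K-1$ if $\vartheta=\vartheta'$. Then $|\vartheta-\vartheta'|<n^{-(j-1)\delta}$, so the proportion of pairs with index $j$ is $O(e^{-(j-1)\ell})$. On $\mathcal B^\vartheta$,
$$
X^\vartheta\le e^{\gamma^2v_j^\vartheta/2+\gamma\varepsilon\ell}\exp\big(\gamma(M^\vartheta-M_j^\vartheta)-\gamma^2(v^\vartheta-v_j^\vartheta)/2\big).
$$
Multiply by $X^{\vartheta'}$ and apply Lemma \ref{lem-lap}. The only cross term is $\gamma^2\sum_{k_j\le k<n}c_k^{\vartheta\vartheta'}$. It is $O(1)$ by \eqref{cbounds}, and it is an empty sum if $j=K-1$. Therefore
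$$
\E\big[X^\vartheta\one_{\mathcal B^\vartheta}X^{\vartheta'}\big]\le C\exp\big(\big[(j-1)\gamma^2\kappa/2+\gamma\varepsilon\big]\ell\big).
$$
In total these pairs contribute at most
$$
C\sum_{j=2}^{K-1}\exp\Big(-\big[(j-1)(1-\gamma^2\kappa/2)-\gamma\varepsilon\big]\ell\Big),
$$
which tends to zero by \eqref{gam}. This proves the claim.

Consequently $\P(W>0)\ge(\E W)^2/\E W^2\to1$. When $W>0$, some $\vartheta\in\Theta$ satisfies
\begin{equation}\label{high}
M^\vartheta\ge\gamma v^\vartheta-\varepsilon\ell\ge\big[\gamma\kappa(\tfrac12-2\delta)-\delta\big]\ln n-C .
\end{equation}
It remains to restore the increments with $k<k_1$ and to pass to $D_n$. On $\G$ the conditional variance of $\sum_{k<k_1}Z_k^\vartheta$ is at most $\kappa\delta\ln n+C$. By \eqref{freed} and a union bound, with probability tending to one,
$$
\max_{\vartheta\in\Theta}\Big|\sum_{k<k_1}Z_k^\vartheta\Big|\le2\sqrt{\kappa\delta}\,\ln n .
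$$
By Proposition \ref{prop1} with $p=n^{\delta/2}$, we also have $\max_\vartheta|S_n(z^\vartheta)-M(z^\vartheta)|\le C$ with probability tending to one. Finally, the Poisson kernel defining $S_n(z^\vartheta)$ has mass $O(n^{-1/2+\delta})$ outside $\sqrt{\alpha n}\,I$. So on the event \eqref{upper},
$$
S_n(z^\vartheta)\le\max\Big(0,\ \max_{x\in I}D_n(\sqrt{\alpha n}\,x)\Big)+o(1).
$$
Combining these three estimates with \eqref{high}, we find that with probability tending to one
$$
\max\Big(0,\ \max_{x\in I}D_n(\sqrt{\alpha n}\,x)\Big)\ge\Big[\gamma\kappa\big(\tfrac12-2\delta\big)-\delta-2\sqrt{\kappa\delta}-o(1)\Big]\ln n .
$$
We may take $\delta$ arbitrarily small and $\gamma$ arbitrarily close to $\sqrt{2/\kappa}$. The coefficient then approaches $\sqrt{\kappa/2}=\sqrt\alpha/\pi$. Together with \eqref{upper}, this proves Theorem \ref{thm3}. \qed

\section{Appendix 1}

Here we prove the two deterministic lemmas used above.

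\begin{lemma}\label{lem-cauchy}
Let $g(\zeta)=\int(\zeta-x)^{-1}\mu(dx)$, where $\mu$ is a probability measure on $\R$, and let $s_g=|\Im g|/|g|$. For $\zeta\in\C^+$ with $y=\Im\zeta$,
$$
|g|\le\frac1y,\qquad\Big|\frac{g'}g\Big|\le\frac{s_g}y\le\frac1y,\qquad|\nabla\ln s_g|\le\frac1y .
$$
In particular, $y\mapsto y\,s_g(u+iy)$ is nondecreasing. On the closed disc of radius $y/2$ about $\zeta$, both $|g|$ and $s_g$ stay within a factor $2$ of their values at $\zeta$.
\end{lemma}

\begin{proof}
The first bound is clear. The second follows from $|g'|\le\int|\zeta-x|^{-2}\mu(dx)=|\Im g|/y$. Since $s_g=|\sin\arg g|$, we have $|\nabla s_g|\le|\nabla\arg g|=|g'/g|$, which gives the third. The remaining claims follow by integration along segments, using $\int_0^{y/2}(y-r)^{-1}dr=\ln2$.
\end{proof}

The lemma applies to $m_t$, and by \eqref{up} to $G_k$.

\begin{lemma}\label{lem-prof}
Let $z=u+i\eta\in\C^+$ and $A_k(z)=\frac12\int D_k(x)(z-x)^{-1}dx$. Then
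\begin{equation}\label{LamD}
\Lambda_k(z)=-\frac12\int\frac{D_k'(x)}{z-x}\,dx=-A_k'(z),
\end{equation}
\begin{equation}\label{argG}
\begin{aligned}
|\arg G_k(z)|&=\tfrac\pi2\big(P_\eta*(1-\omega_k')\big)(u),\\
|\arg m_k(z)|&=\tfrac\pi2\big(P_\eta*(1-\Omega_k')\big)(u),
\end{aligned}
\end{equation}
and
\begin{equation}\label{Astep}
A_{k+1}(z)-A_k(z)=h(z-\xi_{k+1})-\alpha\int_k^{k+1}m_t(z)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The measure $\frac12\omega_k''$ equals $\sum_j\delta_{x_j}-\sum_j\delta_{y_j}$. The measure $\frac12\Omega_k''$ is the arcsine law on $[-2\sqrt{\alpha k},2\sqrt{\alpha k}]$. Its Cauchy transform is $(z^2-4\alpha k)^{-1/2}=w_k'(z)/w_k(z)$, and $w_k(z)\sim z$ at infinity. Hence
$$
\ln G_k(z)=-\frac12\int\ln(z-x)\,\omega_k''(dx),\qquad\ln m_k(z)=-\frac12\int\ln(z-x)\,\Omega_k''(dx).
$$
The principal branches are the correct ones, as one sees by letting $z\to\infty$. Subtracting and integrating by parts gives \eqref{LamD}. Taking imaginary parts and using $\arg(z-x)=\pi\int_{-\infty}^xP_\eta(u-x')\,dx'$ gives \eqref{argG}.

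Finally, $\Omega(x)-x\Omega'(x)=\frac2\pi\sqrt{(4-x^2)_+}$. Thus $\frac12\partial_t\Omega_t$ is $\alpha$ times the semicircle density of variance $\alpha t$. Together with $\omega_{k+1}-\omega_k=2\tau(\cdot-\xi_{k+1})$, this proves \eqref{Astep}.
\end{proof}

\section{Appendix 2}

This appendix evaluates the covariance. Let $z,z'$ be admissible. By \eqref{jouk}, $|w|^2-\alpha n=\eta|w|/s\ge\eta^2\ge\alpha$, and likewise for $w'$. So for $\zeta\in\{ww',w\overline{w'}\}$ and $0\le t\le n$ we have $|\zeta-\alpha t|\ge\alpha(1+n-t)$. Comparing the sum with an integral, with total error at most $\sum_{j\ge1}j^{-2}$, we get
\begin{equation}\label{riemann}
\sum_{k=0}^{n-1}\frac\alpha{\zeta-\alpha k}=-\ln\Big(1-\frac{\alpha n}\zeta\Big)+O(1).
\end{equation}
In particular $\sum_{k<n}c_k(w,w')=V(z,z')+O(1)$.

Write $w=\sqrt{\alpha n}\,e^{\varrho+i\vartheta}$ with $\varrho>0$ and $0<\vartheta<\pi$, and similarly for $w'$. Then
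\begin{equation}\label{coord}
u=2\sqrt{\alpha n}\cosh\varrho\cos\vartheta,\qquad\nu=2\sqrt{\alpha n}\sinh\varrho\sin^2\vartheta .
\end{equation}
With $\bar\varrho=(\varrho+\varrho')/2$, formula \eqref{V} becomes
\begin{equation}\label{Vtwo}
V(z,z')=\frac\kappa2\ln\frac{\sinh^2\bar\varrho+\sin^2\frac{\vartheta+\vartheta'}2}{\sinh^2\bar\varrho+\sin^2\frac{\vartheta-\vartheta'}2}.
\end{equation}
On the diagonal this reads
\begin{equation}\label{Vdiag}
V(z,z)=\frac\alpha{\pi^2}\ln\Big(1+\frac{4\alpha n\sin^6\vartheta}{\nu^2}\Big).
\end{equation}

\begin{lemma}\label{lem-V}
Let $z=u+i\eta$ and $z'=u'+i\eta'$ satisfy $\nu=\nu'=C_1$. If $N_n(u)\ge2$, then
$$
V(z,z)=\kappa\ln N_n(u)+O(1).
$$
If $|u|,|u'|\le(2-\varepsilon)\sqrt{\alpha n}$, then
$$
V(z,z')=\kappa\ln\frac{\sqrt n}{1+|u-u'|}+O_\varepsilon(1).
$$
\end{lemma}

\begin{proof}
Write $u=2\sqrt{\alpha n}\cos\varphi$, so that $N_n(u)=\sqrt n\sin^3\varphi$. By \eqref{coord}, $\cos\varphi=\cosh\varrho\cos\vartheta$. Therefore
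$$
\sin^2\varphi\le\sin^2\vartheta\le\sin^2\varphi+\sinh^2\varrho,\qquad\sinh\varrho=\frac{C_1}{2\sqrt{\alpha n}\sin^2\vartheta}\le\frac{C\sin\varphi}{N_n(u)} .
$$
Thus $\sin\vartheta\asymp\sin\varphi$, and the first claim follows from \eqref{Vdiag}.

In the second case, with constants depending on $\varepsilon$, we have $\varrho,\varrho'\asymp n^{-1/2}$, $\vartheta=\varphi+O(1/n)$, $\vartheta'=\varphi'+O(1/n)$ and $|\varphi-\varphi'|\asymp|u-u'|/\sqrt n$. The numerator in \eqref{Vtwo} is then of order one, and the denominator is of order $(1+|u-u'|)^2/n$.
\end{proof}

\end{document}
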